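\documentclass[11pt,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kb}{\bar{\kappa}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Affine rulings and cancellation for real affine surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which smooth real affine surfaces are $\A^1$-ruled over
$\RR$: they are the ones of negative logarithmic Kodaira dimension
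whose real locus has no compact connected component. They are also
exactly the ones for which strong cancellation fails. We then classify
all cylinders over the smooth surfaces $y^2+z^2=P(x)$, $\deg P\geq3$.
This yields continuous families of rigid real surfaces with non
isomorphic $\A^1$-cylinders and isomorphic $\A^2$-cylinders.
\end{abstract}

\maketitle

\section*{Introduction}

A basic problem about an affine variety $S$ over a field $k$ is to decide
whether it is \emph{$\A^1$-ruled}, that is, whether it has a nonempty
open subset isomorphic over $k$ to a product $Z\times\A^1$. A companion
problem, going back to Abhyankar, Eakin and Heinzer \cite{AEH}, is to
decide whether $S$ is \emph{strongly invariant}, that is, whether every
isomorphism $Y\times\A^m\simeq S\times\A^m$ identifies the subrings
$\OO(Y)$ and $\OO(S)$. For smooth complex affine surfaces, both are
governed by the logarithmic Kodaira dimension $\kb$. By the theorem of
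Fujita, Miyanishi and Sugie \cite{Fu,MS}, such a surface is $\A^1$-ruled
if and only if $\kb=-\infty$. By that of Iitaka and Fujita \cite{IF}, it
is strongly invariant as soon as $\kb\geq0$.

When $k$ is not algebraically closed, $\kb$ no longer suffices, since
the Galois group may permute the rulings without fixing any of them. The
real sphere $x^2+y^2+z^2=1$ is the simplest example. A.~Dubouloz and
T.~Kishimoto \cite{DK15,DK16} studied this phenomenon over function
fields, where it produces log-uniruled threefolds which are not
$\A^1$-ruled. Over $\RR$, A.~Dubouloz and F.~Mangolte \cite{DM} obtained
real rulings on $\QQ$-acyclic surfaces with $\kb=-\infty$ and real locus
$\RR^2$, and J.~Blanc, A.~Bot and P.-M.~Poloni \cite{BBP} described the
real forms of the surfaces $uv=P(x)$. To our knowledge, no criterion was
available for arbitrary real affine surfaces.

The projective case suggests that the answer should be topological.
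Indeed, by a theorem of Comessatti \cite{Co}, a smooth projective
geometrically rational real surface is rational over $\RR$ exactly when
its real locus is nonempty and connected. In this article we prove the
affine counterpart of this statement, which settles both problems for
smooth real affine surfaces:

\begin{thm*}
A smooth geometrically connected real affine surface $S$ is $\A^1$-ruled
over $\RR$ if and only if $\kb(S_\CC)=-\infty$ and $S(\RR)$ has no
compact connected component. In this case $S$ is not strongly invariant.
In every other case it is.
\end{thm*}

The real locus is allowed to be empty. The obstruction coming from a
compact component is elementary, and it appears for the sphere in
M.~Hochster's note \cite{Ho}. The content of the theorem is that there is
no other obstruction.

A surface which is not strongly invariant may still be determined up to
isomorphism by its cylinders, as $\A^2$ is. We do not decide this finer
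question for all real surfaces. We do so for the affine Ch\^atelet
surfaces $y^2+z^2=P(x)$, which are real forms of the surfaces
$uv=P(x)$.

There are two sections. The first one contains the proof of the theorem.
The minimal model program reduces it to pairs of real Picard number one.
The open part of such a pair is the Milnor fiber of a $\QQ$-Gorenstein
smoothing, and a count of real components concludes the argument. In the
second section, we classify the cylinders over Ch\^atelet surfaces by
means of a fiber product over a non separated curve.

\section{Main results}

Real varieties are assumed to be geometrically integral. We write $X_\CC$
for the complexification of $X$, and we give $X(\RR)$ and $X(\CC)$ the
euclidean topology. The Picard number of a normal projective real surface
$V$ is the dimension of the subspace of $N^1(V_\CC)_\QQ$ fixed by
conjugation. Since $\A^1$ has no nontrivial form in characteristic zero,
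a real surface is $\A^1$-ruled as soon as it has a morphism to a real
curve whose geometric generic fiber is $\A^1$.

We use the logarithmic minimal model program for surfaces over $\RR$
\cite{KM,Ta}. Recall that if $(V,D)$ is a complex divisorially log
terminal (dlt) surface pair with $D$ reduced, then the components of $D$
are smooth and meet transversally, at smooth points of $V$. A singular
point of $V$ lying on $D$ is a cyclic quotient singularity, of order $m$
say, and it contributes $1-1/m$ to the different in the adjunction
formula. On the minimal resolution, the proper transform of $D$ meets the
exceptional chain transversally, in one point of an end component.

\begin{lem}\label{lem:mmp}
Let $S$ be a smooth real affine surface with $\kb(S_\CC)=-\infty$ which
is not $\A^1$-ruled. Then $S$ has an affine open subset of the form
$V\setminus C$, where $V$ is a normal projective real surface of Picard
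number one, $C$ is a geometrically irreducible curve, $(V_\CC,C_\CC)$ is
dlt and $-(K_V+C)$ is ample.
\end{lem}

\begin{proof}
Let $(V_0,D_0)$ be a smooth projective real completion of $S$ whose
boundary has simple normal crossings over $\CC$. Since $S_\CC$ is
$\A^1$-ruled, $K_{V_0}+D_0$ is not pseudo-effective. So the
$(K_{V_0}+D_0)$-minimal model program over $\RR$ is a sequence of
contractions $(V_i,D_i)\to(V_{i+1},D_{i+1})$ of geometrically dlt pairs,
ending with a Mori fiber space $(V,D)$.

We claim that every $S_i=V_i\setminus D_i$ is an affine open subset of
$S$. Assume this for $i$, so that $(D_i)_\CC$ is connected, and let $E$
be the real curve contracted at the next step. If $E\subset D_i$, then
$E\neq D_i$, because the complement of a finite set in a normal
projective surface is not affine. By connectedness, the image of $E$ lies
on $D_{i+1}$, and $S_{i+1}=S_i$. If $E\not\subset D_i$, then every
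component of $E_\CC$ meets $(D_i)_\CC$ since $S_i$ is affine. So
$S_{i+1}=S_i\setminus E$, which is affine as the complement of a Cartier
divisor in $S_i$. This proves the claim. We put $U=V\setminus D$.

Suppose that the Mori fiber space has a curve as its base. A general
complex fiber $F\simeq\PP^1$ satisfies $(K_V+D)\cdot F<0$, and it meets
$D$ since $U$ is affine. Hence $D\cdot F=1$ and $U$ is $\A^1$-ruled,
which is excluded. So $V$ has Picard number one and $-(K_V+D)$ is ample.
By adjunction, each component of $D_\CC$ is a $\PP^1$ which meets the
union of the others at most once. Thus $D_\CC$ is irreducible, in which
case we are done, or it consists of two curves $C_1,C_2$ with
$C_1\cdot C_2=1$.

Suppose that $C_1$ and $C_2$ are numerically proportional. As
$H^1(V,\OO_V)=0$ by Kawamata--Viehweg vanishing, $U_\CC$ carries a
nonconstant unit $h$. Moreover $\kb(U_\CC)=-\infty$, so $U_\CC$ has an
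$\A^1$-fibration over a curve. Both $h$ and its conjugate $\bar h$ are
constant on the general fibers. The function field of the base is
therefore the algebraic closure in $\CC(U)$ of $\CC(h)$, and also that of
$\CC(\bar h)$. So it is stable under conjugation and the fibration
descends to $\RR$, which is again excluded.

Thus $C_1$ and $C_2$ are numerically independent. Since $V$ has Picard
number one, they are conjugate. The class $C_1-C_2$ is nonzero and
orthogonal to the ample class $C_1+C_2$, whence $C_1^2=C_2^2<1$ by the
Hodge index theorem. Blow up the real point $C_1\cap C_2$ and add the
exceptional curve to the boundary. This operation is crepant. The proper
transforms of $C_1$ and $C_2$ are disjoint, with negative
self-intersection and negative degree against the log canonical divisor.
Contracting them gives a geometrically dlt real pair of Picard number
one, with open part $U$ and geometrically irreducible boundary. Its log
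anticanonical divisor is the push-forward of a big divisor, hence ample.
\end{proof}

\begin{para}\label{par:pair}
Let $(V,C)$ be a pair as in Lemma \ref{lem:mmp} and let $U=V\setminus C$.
The surface $V_\CC$ is a log del Pezzo surface, hence rational. Its
singular points lie on $C_\CC\simeq\PP^1$. By adjunction, their orders
$m_1,\dots,m_s$ satisfy $\sum(1-1/m_i)<2$, so that $s\leq3$. We let
$\tilde V$ be the minimal resolution of $V$. The boundary
$\tilde D=\tilde V\setminus U$ consists, over $\CC$, of the proper
transform $\tilde C$ of $C$ and of $s$ chains of rational curves attached
to it. We put
\[
e=\tilde C^2\qquad\text{and}\qquad\mu=\dim H^2(U(\CC),\QQ).
\]
\end{para}

\begin{thm}\label{thm:main}
For a smooth real affine surface $S$, the following are equivalent:
\begin{enumerate}
\item $\kb(S_\CC)=-\infty$ and $S(\RR)$ has no compact connected
component.
\item $S$ is $\A^1$-ruled over $\RR$.
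\item $S\times\A^2$ has a real automorphism which does not preserve the
subring $\OO(S)$.
\item $S$ is not strongly invariant.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Assume that (1) holds and that $S$ is not
$\A^1$-ruled. Let $U=V\setminus C$ be given by Lemma \ref{lem:mmp}, with
the notation of \ref{par:pair}. A compact component of $U(\RR)$ would be
open and closed in $S(\RR)$, so there is none.

We first compute the Euler characteristic of $U(\RR)$. The divisor
$\tilde D_\CC$ is a tree of smooth rational curves on a rational surface,
and the classes of its components are linearly independent. Hence
$H^1(U(\CC),\QQ)=0$, and $H^2(U(\CC),\QQ)$ is the quotient of
$H^2(\tilde V(\CC),\QQ)=N^1(\tilde V_\CC)_\QQ$ by these classes, that is,
$N^1(V_\CC)_\QQ/\QQ C$. The higher groups vanish as $U$ is affine. Since
$V$ has Picard number one, $[\bar Z]=-[Z]$ in this quotient for every
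divisor $Z$. On the other hand, complex conjugation reverses the
orientation of curves, so it acts in cohomology by
$[Z]\mapsto-[\bar Z]$. It therefore acts trivially on $H^2(U(\CC),\QQ)$,
and the Lefschetz formula gives
\[
\chi(U(\RR))=1+\mu .
\]
A connected non compact surface has Euler characteristic at most $1$. So
the number $N$ of connected components of $U(\RR)$ satisfies
\begin{equation}\label{eq:lower}
N\geq1+\mu .
\end{equation}
In particular $U(\RR)$ is nonempty and not compact. This forces
$C(\RR)\neq\emptyset$, whence $C\simeq\PP^1_\RR$.

Next we bound $N$ from above. The set $\Gamma=\tilde D(\RR)$ is a
connected tree of circles. It is formed by $\tilde C(\RR)$ and by one
chain of circles for each real singular point of $V$. Let $M$ be the
component of $\tilde V(\RR)$ containing $\Gamma$. Any other component
would be a compact component of $U(\RR)$, so
$U(\RR)=M\setminus\Gamma$. By duality,
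\[
N=\dim H_2(M,\Gamma;\FF_2)
 =1+\dim\ker\big(H_1(\Gamma,\FF_2)\to H_1(M,\FF_2)\big).
\]
The circles form a basis of $H_1(\Gamma,\FF_2)$, and an element of the
kernel has zero intersection with each of them in $M$. Moving along a
chain from its free end towards $\tilde C(\RR)$, these conditions
determine each coefficient from the preceding ones. So the kernel has
dimension at most $3$, and $N\leq4$. If $V$ has no real singular point,
then $\Gamma=\tilde C(\RR)$ and $N\leq2$. If in addition $e$ is odd, then
$\Gamma$ has odd self-intersection in $M$, and $N=1$.

Now we compare these bounds with Lemma \ref{lem:milnor} below. If $s=3$,
then $\mu\geq4$ and $N\leq4$, contradicting \eqref{eq:lower}. If $s=2$
and the two singular points are conjugate, then either $\mu\geq2$ and
$N\leq2$, or $\mu=1$ and $N=1$. This contradicts \eqref{eq:lower} again.

So $s\leq2$ and all singular points are real. Then $\tilde D$ is a chain
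of copies of $\PP^1_\RR$ meeting at real points, and the usual reduction
of zigzags \cite{DG} can be carried out over $\RR$, as follows. The chain
supports a divisor of positive square. So after contracting
$(-1)$-curves in it, we find a component $F$ with $F^2\geq0$. Blowing up
nodes on $F$ (after a first blow-up at a real point if $F$ is the whole
chain), we reach $F^2=0$. Suppose that $F$ has two neighbors. Blowing up
one of its nodes and contracting the proper transform of $F$ changes
their self-intersections by $+1$ and $-1$, in either order. We can thus
make the left neighbor a $0$-curve. Repeating this, we obtain a smooth
real completion of $U$ whose boundary $D'$ is a chain with a $0$-curve
$F$ at one end. As $D'$ supports a divisor of positive square,
$D'\neq F$, and so $D'\cdot F=1$. The base point free pencil $|F|$ then
restricts to a real $\A^1$-fibration on $U$. This contradiction proves
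(2).

$(2)\Rightarrow(3)$. Let $Z\times\A^1\subset S$ be open, with $Z$ affine,
and let $B$ be the smooth projective model of $Z$. The curves
$\{z\}\times\A^1$ are disjoint, and they are closed in $S_\CC$ because
$S$ is affine. So the projection extends to a morphism $\pi:S\to B$, and
after shrinking $Z$ we have $\pi^{-1}(Z)=Z\times\A^1$. The coordinate
vector field $\partial$ of $\A^1$ extends to a section of
$T_S\otimes\pi^*\mathcal M$, where $\mathcal M$ is the line bundle of a
large multiple of $B\setminus Z$. We may assume that $\mathcal M$ is
generated by two real sections. They give an exact sequence
\begin{equation}\label{eq:koszul}
0\to\mathcal M^{-1}\to\OO_B^2\to\mathcal M\to0,
\end{equation}
which splits after pull-back to the affine surface $S$. Hence, if $E$ is
the total space of $\mathcal M^{-1}\oplus\mathcal M$, then
$S\times_BE\simeq S\times\A^2$ over $S$. Let $w$ be the tautological
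section of $\mathcal M^{-1}$ on $E$. The vector field $w\partial$ is
regular on $S\times_BE$. It is locally nilpotent, as one sees over $Z$.
If $f\in\OO(S)$ and $\partial f\neq0$, then $\exp(w\partial)(f)$ depends
on $w$. This gives (3).

$(3)\Rightarrow(4)$ is clear.

$(4)\Rightarrow(1)$. Let $\Phi:Y\times\A^m\to S\times\A^m$ be a real
isomorphism, so that $Y$ is a smooth real affine surface. If
$\kb(S_\CC)\geq0$, then $\Phi^*\OO(S)=\OO(Y)$ by \cite{IF}. Suppose
instead that $S(\RR)$ has a compact component $K$. Then
$\Phi^{-1}(K\times\RR^m)=K'\times\RR^m$ for a component $K'$ of $Y(\RR)$.
For $f\in\OO(S)$ and $p\in K'$, the polynomial $\Phi^*f(p,\cdot)$ is
bounded on $\RR^m$, hence constant. Since $Y$ is smooth, $K'$ is Zariski
dense in $Y$, and so $\Phi^*\OO(S)\subset\OO(Y)$. Both rings have
transcendence degree two and are algebraically closed in
$\OO(Y\times\A^m)$, so they coincide. Thus $S$ is strongly invariant
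whenever (1) fails.
\end{proof}

\begin{lem}\label{lem:milnor}
Let $(V,C)$ be as in \ref{par:pair}. If $s=3$, then $\mu\geq4$. If $s=2$
and the two singular points are conjugate, then either $\mu\geq2$, or
$\mu=1$ and $e=-1$.
\end{lem}

\begin{proof}
Since $K_V$ and $C$ are real divisors and $V$ has Picard number one,
$K_V$ is numerically, hence $\QQ$-linearly, equivalent to a multiple of
$C$. From now on we work over $\CC$. We degenerate $U$ to a cone over its
boundary, in the manner of Pinkham. Let
\[
R=\bigoplus_{j\geq0}H^0(V,\OO_V(jC))
\]
and let $t\in R_1$ be the section defining $C$. As $C$ is ample,
$\mathcal U=\Spec R$ is a normal affine threefold. Outside a subset of
codimension at least two, it is a $\mathbb G_m$-torsor over the smooth
locus of $V$. There, its canonical divisor is the pull-back of $K_V$,
while the pull-back of $C$ is the divisor of $t$. So $\mathcal U$ is
$\QQ$-Gorenstein. The morphism $t:\mathcal U\to\A^1$ is flat, and its
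nonzero fibers are isomorphic to $U$.

To describe the zero fiber $U_0$, let $m_i/q_i$ be the continued fraction
of the $i$-th chain of $\tilde D$, read starting from $\tilde C$. The
$\QQ$-divisor $\Delta=C|_C$ has fractional part $q_i/m_i$ at the $i$-th
singular point, and $\deg\Delta=e+\sum q_i/m_i>0$. In the local quotient
charts, one sees that there are exact sequences
\[
0\to\OO_V((j-1)C)\to\OO_V(jC)\to\OO_C(\lfloor j\Delta\rfloor)\to0 .
\]
For $j\geq1$, the divisor $(j-1)C-K_V$ is ample, so
$H^1(V,\OO_V((j-1)C))=0$ by Kawamata--Viehweg vanishing. Therefore
\[
U_0=\Spec\bigoplus_{j\geq0}H^0(C,\OO_C(\lfloor j\Delta\rfloor)).
\]
By \cite{Pi}, $U_0$ is a normal surface, smooth outside its vertex, with
a star-shaped resolution. The $s$ arms have continued fractions
$m_i/(m_i-q_i)$, and the central curve is rational, of self-intersection
$-b$, where
\[
b=\deg\lceil\Delta\rceil=e+s .
\]
Since $\sum(1-1/m_i)<2$, the vertex is a quotient singularity or a smooth
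point. Moreover, as $R$ is positively graded, $U(\CC)$ is homotopy
equivalent to the Milnor fiber of the smoothing $t$.

We now apply the following result of Koll\'ar--Shepherd-Barron
\cite[Proposition 3.10]{KSB} and Looijenga--Wahl \cite{LW}, see also
\cite[Section 2]{HP}. A quotient surface singularity with a
$\QQ$-Gorenstein smoothing is either a Du Val singularity of type $D_r$
($r\geq4$) or $E_r$ ($r=6,7,8$), or a cyclic singularity
$\frac1{dn^2}(1,dna-1)$ with $\gcd(a,n)=1$. The second Betti number of
the Milnor fiber is $r$ in the first case and $d-1$ in the second. We
include the smooth point as the case $d=n=1$.

Assume that $s=3$. Then $0<\deg\Delta\leq b-\sum1/m_i<b-1$, so $b\geq2$
and the star-shaped resolution is minimal. It is not a chain, so the
singularity is of type $D_r$ or $E_r$, and $\mu\geq4$.

Assume now that $s=2$, that the two points are conjugate, and that
$\mu\leq1$. The two arms are then equal. Listing the opposites of the
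self-intersections, the resolution of $U_0$ is a chain
\[
[c_\ell,\dots,c_1,b,c_1,\dots,c_\ell],\qquad\ell\geq1,\quad c_i\geq2 .
\]
If $b\geq2$, it is minimal, of length at least $3$. If $b=1$, negative
definiteness gives $c_1\geq3$, and the minimal resolution is
$[c_\ell,\dots,c_1-1,c_1-1,\dots,c_\ell]$. In both cases the minimal
resolution is a symmetric chain of length at least $2$. Symmetry means
that $(dna-1)^2\equiv1\pmod{dn^2}$, that is, $n\mid2a$. So $n\leq2$, and
also $d=\mu+1\leq2$. For $(d,n)=(1,1)$, $(2,1)$, $(1,2)$ and $(2,2)$, the
minimal resolutions are the empty chain, $[2]$, $[4]$ and $[3,3]$. Only
the last one can occur, and it requires $b=1$. Hence $\mu=1$ and
$e=b-2=-1$.
\end{proof}

\begin{rem}
The factor $\A^2$ in Theorem \ref{thm:main}(3) cannot be replaced by
$\A^1$. Call an affine variety \emph{rigid} if its coordinate ring has no
nonzero locally nilpotent derivation. By a theorem of Makar-Limanov (see
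\cite{CM,Fr}), if $S$ is a rigid affine variety over a field of
characteristic zero, then every locally nilpotent derivation of
$\OO(S\times\A^1)$ vanishes on $\OO(S)$. It follows that every
isomorphism $Y\times\A^1\simeq S\times\A^1$ identifies $\OO(Y)$ with
$\OO(S)$. The next section provides real surfaces which are both rigid
and $\A^1$-ruled.
\end{rem}

As a special case, we can drop the acyclicity assumption from the
existence result of \cite{DM} mentioned in the introduction:

\begin{cor}
A smooth real affine surface $S$ with $\kb(S_\CC)=-\infty$ and $S(\RR)$
homeomorphic to $\RR^2$ is $\A^1$-ruled over $\RR$.
\end{cor}

\section{An explicit classification}

For a squarefree polynomial $P\in\RR[x]$ of degree at least $3$, we let
\[
S_P=\{y^2+z^2=P(x)\}\subset\A^3 .
\]
In the conjugate coordinates $u=y+iz$ and $v=y-iz$, the equation becomes
$uv=P(x)$. So $S_P$ is smooth and $\kb((S_P)_\CC)=-\infty$. Its real
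locus has a compact component if and only if $\{P\geq0\}\subset\RR$ has a
bounded one.

\begin{thm}\label{thm:chatelet}
Let $P,Q\in\RR[x]$ be squarefree, of degree at least $3$.
\begin{enumerate}
\item $S_P\times\A^1\simeq S_Q\times\A^1$ if and only if $S_P\simeq S_Q$,
if and only if $Q(ax+b)=cP(x)$ for some real numbers $a\neq0$, $b$ and
$c>0$.
\item If $S_P(\RR)$ has a compact component, then for every $m$ we have
$S_P\times\A^m\simeq S_Q\times\A^m$ if and only if $S_P\simeq S_Q$.
\item If $S_P(\RR)$ has no compact component and $m\geq2$, then
$S_P\times\A^m\simeq S_Q\times\A^m$ if and only if $\deg P=\deg Q$ and
$S_P(\RR)$ is homeomorphic to $S_Q(\RR)$.
\end{enumerate}
\end{thm}

\begin{para}
Part (2) is contained in Theorem \ref{thm:main}. Part (1) follows from
Makar-Limanov's theorem and Lemma \ref{lem:rigid} below. For (3), we use
the fiber product construction of Danielewski and Fieseler \cite{Da,Fi},
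with fibers whose components are permuted by a Galois group, as in
\cite[Section 2]{DMP}. Our surfaces are rigid, so their real rulings have
a complete base, and the fiber product is only a line bundle over each
factor. Adding the dual line bundle turns it into an $\A^2$-cylinder.
Rulings with complete base were used for this purpose by A.~Dubouloz
\cite{Du}, for open subsets of complex cubic surfaces.
\end{para}

The next lemma is close to the description of the automorphisms and real
forms of $uv=P(x)$ in \cite{ML,BBP}. We give a direct proof.

\begin{lem}\label{lem:rigid}
The real surface $S_P$ is rigid. It is isomorphic to $S_Q$ if and only if
$Q(ax+b)=cP(x)$ for some real numbers $a\neq0$, $b$ and $c>0$.
\end{lem}

\begin{proof}
Let $n=\deg P$ and filter $A=\CC[x,u,v]/(uv-P)$ by $\deg x=2$,
$\deg u=\deg v=n$. The associated graded ring is isomorphic to
$\CC[\alpha^n,\beta^n,\alpha\beta]\subset\CC[\alpha,\beta]$, the three
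generators corresponding up to scalars to $u,v,x$. It is the ring of
invariants of the cyclic group of order $n$ acting with weights $(1,-1)$.
In particular the units of $A$ are constant.

Let $\delta\neq0$ be a locally nilpotent derivation of $A$. Its leading
part is a nonzero homogeneous locally nilpotent derivation of the graded
ring, and it kills the leading forms of the elements of $\ker\delta$.
Since the quotient map is \'etale outside the origin, this leading part
lifts to an invariant homogeneous derivation of $\CC[\alpha,\beta]$. The
lift is locally nilpotent, by Vasconcelos's theorem on integral
extensions. By Rentschler's theorem, its kernel is generated by a
homogeneous variable, that is, by a linear form (see \cite{Fr} for both
results). This form is semi-invariant, so it is a multiple of $\alpha$ or
of $\beta$, because $n\geq3$. Thus the leading form of a nonconstant
element of $\ker\delta$ is a scalar multiple of a power of $u$ or of $v$.
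Such an element is never real. As the kernel of a real derivation
$\delta$ would contain a nonconstant real element, $S_P$ is rigid.

A real isomorphism $S_P\simeq S_Q$ provides generators $x',u',v'$ of $A$
such that $x'$ is real, $v'$ is the conjugate of $u'$, and $u'v'=Q(x')$.
The element $u'$ is killed by the locally nilpotent derivation
$u'\partial_{x'}+Q'(x')\partial_{v'}$. So, after exchanging $u$ and $v$
if necessary, $u'$ and $v'$ have leading forms $\gamma u^k$ and
$\bar\gamma v^k$ with $k\geq1$. The relation then shows that the leading
form of $x'$ is a multiple of $x^j$ for some $j\geq1$.

The $2$-forms $du\wedge dx/u$ and $du'\wedge dx'/u'$ are regular and
vanish nowhere, so they differ by a constant. For the Poisson bracket
with $\{u,x\}=u$, this means that $\{u',x'\}\in\CC^*u'$. The bracket
lowers degrees by at least $2$, and the induced bracket on the graded
ring satisfies $\{u^k,x^j\}=kj\,u^kx^{j-1}\neq0$. Hence $j=1$. Since
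$n\geq3$, we get $x'=ax+b$, with $a\neq0$ and $b$ real.

Now $u'v'\in\CC[x]$ is homogeneous for the grading of $A$ in which
$u,v,x$ have weights $1,-1,0$. So $u'$ is homogeneous too, and its
leading form shows that $u'=\gamma u^k$. Thus
$Q(ax+b)=|\gamma|^2P(x)^k$, and $k=1$ because $Q$ is squarefree. The
converse is obvious.
\end{proof}

\begin{para}\label{par:fib}
Assume that $S=S_P$ has no compact real component. Then $P$ has at most
two real roots, and its leading coefficient is positive if it has two.
After an affine change of $x$ and a rescaling of $(y,z)$, we can write
\[
P=P_0\,g\,\bar g,\qquad P_0\in\{-1,\ 1,\ x,\ x^2-1\},
\]
where $g=\prod_{j=1}^l(x-\alpha_j)$, $l\geq1$, and the $2l$ numbers
$\alpha_j,\bar\alpha_j$ are distinct. In these four cases, $S(\RR)$ is
respectively empty, an annulus, a plane, and a union of two planes.

Put $u_0=u/g=P_0\bar g/v$ and $v_0=v/\bar g=P_0g/u$, so that
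$u_0v_0=P_0(x)$. The functions $x,u_0,v_0$ define an isomorphism onto the
surface $\{u_0v_0=P_0(x)\}$ from the complement in $S_\CC$ of the $2l$
disjoint lines
\[
E_j=\{x=\alpha_j,\ v=0\},\qquad\bar E_j=\{x=\bar\alpha_j,\ u=0\}.
\]
Near $E_j$, the function $v_0$ is regular and $1/u_0$ is an equation of
$E_j$. The conjugate statement holds near $\bar E_j$. Write
$u_0=y_0+iz_0$ and $v_0=y_0-iz_0$, and set
\[
\pi=\begin{cases}
u_0&\text{if }P_0=\pm1,\\
y_0&\text{if }P_0=x,\\
x+y_0&\text{if }P_0=x^2-1.
\end{cases}
\]
By the above, $\pi$ is a morphism $S_\CC\to\PP^1$, and the lines $E_j$
and $\bar E_j$ are reduced connected components of its fibers. It comes
from a real morphism $\pi:S\to B$. Here $B$ is the real form of $\PP^1$
given by $\lambda\mapsto P_0/\bar\lambda$ if $P_0=\pm1$, and by
$\lambda\mapsto\bar\lambda$ otherwise.

If $P_0=\pm1$, then $\pi$ is a trivial $\A^1$-bundle over
$\PP^1\setminus\{0,\infty\}$, and its two other fibers are
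$\bigsqcup E_j$ and $\bigsqcup\bar E_j$. If $P_0=x$, then it is a trivial
$\A^1$-bundle over $\A^1$, and its fiber over $\infty$ consists of all
$2l$ lines. If $P_0=x^2-1$, the equation reads
$(x+y_0)(x-y_0)=z_0^2+1$. The description is then the same as for
$P_0=x$, except that the fiber over $0$ consists of the two conjugate
reduced lines $z_0=\pm i$.

We let $\breve B$ be the complex curve, in general non separated,
obtained from $\PP^1$ by replacing each point by the set of components of
its fiber. It carries an anti-regular involution lifting that of $B$. The
above description shows that $\breve B\to B_\CC$, together with this
involution, depends up to isomorphism only on $P_0$ and $l$.
\end{para}

\begin{lem}\label{lem:trick}
If $S$ and $S'$ are two surfaces as in \ref{par:fib} with the same $P_0$
and the same $l$, then $S\times\A^2\simeq S'\times\A^2$ over $\RR$.
\end{lem}

\begin{proof}
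The morphism $\pi$ factors through $\rho:S_\CC\to\breve B$. Over an
affine chart of $\breve B$, the source of $\rho$ is the complement of a
divisor in $S_\CC$, hence affine. So $\rho$ is a smooth affine morphism
whose fibers are all affine lines. By \cite{KaM}, it is a Zariski locally
trivial $\A^1$-bundle.

Let $\omega=dx\wedge dy/z$, a real volume form on $S$. A local section
$\eta$ of $\Omega_{\breve B}$ determines a vector field $\xi_\eta$,
tangent to the fibers of $\rho$, by $\iota_{\xi_\eta}\omega=\rho^*\eta$.
In a local trivialization of $\rho$, the coefficient of $\omega$ is a
unit, so it comes from the base. Thus $\xi_\eta$ is constant along each
fiber, and it vanishes only where $\eta$ does. The flows of these fields
make $\rho$ a torsor under $\Omega_{\breve B}$, compatibly with
conjugation. The same applies to $S'$. Note that $\Omega_{\breve B}$ is
the pull-back of $\Omega_B$.

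The fiber product $S_\CC\times_{\breve B}S'_\CC$ is therefore a torsor
under the pull-back of $\Omega_B$ over each of its factors. In particular
it is affine, and conjugation makes it the complexification of a real
affine variety $W$ over $B$. Each of the two torsors has a section, since
$S_\CC$ and $S'_\CC$ are affine. The midpoint of such a section and of
its conjugate is a real section. We obtain real isomorphisms over $B$
\[
S\times_BT^*B\simeq W\simeq S'\times_BT^*B .
\]
Taking the fiber product over $B$ with the tangent bundle $TB$ gives
\[
S\times_B(T^*B\oplus TB)\simeq S'\times_B(T^*B\oplus TB).
\]
The tangent bundle of the real conic $B$ is generated by two real
sections. So \eqref{eq:koszul}, applied with $\mathcal M=TB$, shows that
the pull-backs of $T^*B\oplus TB$ to $S$ and to $S'$ are trivial.
\end{proof}

\begin{para}
We can now prove Theorem \ref{thm:chatelet}(3). Assume that $S_P(\RR)$
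has no compact component. If $S_Q(\RR)$ is homeomorphic to it and
$\deg P=\deg Q$, then the two surfaces have the same $P_0$ and the same
$l$, and Lemma \ref{lem:trick} applies. Conversely, suppose that
$S_P\times\A^m\simeq S_Q\times\A^m$. By (2), $S_Q(\RR)$ has no compact
component either. The two real loci are homotopy equivalent, hence
homeomorphic, because the four possibilities listed in \ref{par:fib} have
distinct homotopy types. Finally, the projection to the $x$-line shows
that $\chi(S_P(\CC))=\deg P$, so the degrees agree. \qed
\end{para}

\begin{cor}
The rigid real surfaces $S_\lambda=\{y^2+z^2=x(x^2+2\lambda x+1)\}$,
$\lambda\in\RR\setminus\{\pm1\}$, have pairwise non isomorphic
$\A^1$-cylinders. Those with $|\lambda|>1$ are strongly invariant. Those
with $|\lambda|<1$ all have isomorphic $\A^2$-cylinders.
\end{cor}

\begin{proof}
The polynomial $P_\lambda=x(x^2+2\lambda x+1)$ has three real roots if
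$|\lambda|>1$, and one if $|\lambda|<1$. By Theorems \ref{thm:main} and
\ref{thm:chatelet}, it remains to check that
$P_{\lambda'}(ax+b)=cP_\lambda(x)$ with $c>0$ implies $\lambda=\lambda'$,
or else to identify the exceptions. We have $a^3=c$, so $a>0$ and
$x\mapsto ax+b$ preserves the order of the real roots. The root $0$ is
the only real root if $|\lambda|<1$, the smallest one if $\lambda<-1$,
and the largest one if $\lambda>1$. So if $\lambda$ and $\lambda'$ lie in
the same one of these three intervals, then $b=0$ and $a=c=a^3$, whence
$a=1$ and $\lambda=\lambda'$. The first assertion is to be read on each
of the three intervals separately: a translation and a rescaling of $x$
identify each surface with $\lambda>1$ with exactly one surface with
$\lambda<-1$, so that $(-\infty,-1)\cup(-1,1)$ is an irredundant set of
parameters.
\end{proof}

\begin{thebibliography}{DMP11}

\bibitem[AEH72]{AEH} S.~Abhyankar, P.~Eakin and W.~Heinzer, \emph{On the
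uniqueness of the coefficient ring in a polynomial ring}, J. Algebra 23
(1972), 310--342.

\bibitem[BBP23]{BBP} J.~Blanc, A.~Bot and P.-M.~Poloni, \emph{Real forms
of some Gizatullin surfaces and Koras--Russell threefolds}, Publ. Mat. 67
(2023).

\bibitem[Co12]{Co} A.~Comessatti, \emph{Fondamenti per la geometria sopra
le superficie razionali dal punto di vista reale}, Math. Ann. 73 (1912),
1--72.

\bibitem[CM05]{CM} A.~Crachiola and L.~Makar-Limanov, \emph{On the
rigidity of small domains}, J. Algebra 284 (2005), 1--12.

\bibitem[Da89]{Da} W.~Danielewski, \emph{On a cancellation problem and
automorphism groups of affine algebraic varieties}, preprint, Warsaw,
1989.

\bibitem[DG75]{DG} V.~Danilov and M.~Gizatullin, \emph{Automorphisms of
affine surfaces I}, Izv. Akad. Nauk SSSR Ser. Mat. 39 (1975), 523--565.

\bibitem[Du19]{Du} A.~Dubouloz, \emph{Affine surfaces with isomorphic
$\A^2$-cylinders}, Kyoto J. Math. 59 (2019), 181--193.

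\bibitem[DK15]{DK15} A.~Dubouloz and T.~Kishimoto, \emph{Log-uniruled
affine varieties without cylinder-like open subsets}, Bull. Soc. Math.
France 143 (2015), 383--401.

\bibitem[DK16]{DK16} A.~Dubouloz and T.~Kishimoto, \emph{Families of
affine ruled surfaces: existence of cylinders}, Nagoya Math. J. 223
(2016), 1--20.

\bibitem[DM17]{DM} A.~Dubouloz and F.~Mangolte, \emph{Fake real planes:
exotic affine algebraic models of $\RR^2$}, Selecta Math. 23 (2017),
1619--1668.

\bibitem[DMP11]{DMP} A.~Dubouloz, L.~Moser-Jauslin and P.-M.~Poloni,
\emph{Noncancellation for contractible affine threefolds}, Proc. Amer.
Math. Soc. 139 (2011), 4273--4284.

\bibitem[Fi94]{Fi} K.-H.~Fieseler, \emph{On complex affine surfaces with
$\CC^+$-action}, Comment. Math. Helv. 69 (1994), 5--27.

\bibitem[Fr17]{Fr} G.~Freudenburg, \emph{Algebraic theory of locally
nilpotent derivations}, 2nd ed., Springer, 2017.

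\bibitem[Fu79]{Fu} T.~Fujita, \emph{On Zariski problem}, Proc. Japan
Acad. Ser. A 55 (1979), 106--110.

\bibitem[HP10]{HP} P.~Hacking and Yu.~Prokhorov, \emph{Smoothable del
Pezzo surfaces with quotient singularities}, Compos. Math. 146 (2010),
169--192.

\bibitem[Ho72]{Ho} M.~Hochster, \emph{Nonuniqueness of coefficient rings
in a polynomial ring}, Proc. Amer. Math. Soc. 34 (1972), 81--82.

\bibitem[IF77]{IF} S.~Iitaka and T.~Fujita, \emph{Cancellation theorem
for algebraic varieties}, J. Fac. Sci. Univ. Tokyo 24 (1977), 123--127.

\bibitem[KaM78]{KaM} T.~Kambayashi and M.~Miyanishi, \emph{On flat
fibrations by the affine line}, Illinois J. Math. 22 (1978), 662--671.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KSB88]{KSB} J.~Koll\'ar and N.~Shepherd-Barron, \emph{Threefolds
and deformations of surface singularities}, Invent. Math. 91 (1988),
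299--338.

\bibitem[LW86]{LW} E.~Looijenga and J.~Wahl, \emph{Quadratic functions
and smoothing surface singularities}, Topology 25 (1986), 261--291.

\bibitem[ML90]{ML} L.~Makar-Limanov, \emph{On groups of automorphisms of
a class of surfaces}, Israel J. Math. 69 (1990), 250--256.

\bibitem[MS80]{MS} M.~Miyanishi and T.~Sugie, \emph{Affine surfaces
containing cylinderlike open sets}, J. Math. Kyoto Univ. 20 (1980),
11--42.

\bibitem[Pi77]{Pi} H.~Pinkham, \emph{Normal surface singularities with
$\CC^*$ action}, Math. Ann. 227 (1977), 183--193.

\bibitem[Ta18]{Ta} H.~Tanaka, \emph{Minimal model program for excellent
surfaces}, Ann. Inst. Fourier 68 (2018), 345--376.

\end{thebibliography}

\end{document}
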